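\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{{\mathcal D}^{1,2}(\RN)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\nabla}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A ``zero mass'' nonlinear Schr\"odinger equation above the ground state level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $-\Delta u=V(x)f'(u)$ in $\RN$, where $V$ is positive and tends to $V_\infty>0$, and $f$ is a zero mass nonlinearity whose autonomous problem has a unique positive solution. A positive solution exists whenever $V\ge V_\infty-o(|x|^{-(N-2)/2})$. There are infinitely many if $V\ge V_\infty-o(|x|^{-(N-2)/(N-1)})$ and, in some cone, $V$ approaches its limit slowly from below. No symmetry, smallness or nondegeneracy is assumed. The method also proves a conjecture of Wei and Yan on the positive mass equation.
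\end{abstract}

\section{Introduction and statement of the results}

This paper concerns the problem
\begin{equation}\label{eq}\tag{$\mathcal P$}
-\Delta u=V(x)f'(u)\ \hbox{ in }\RN,\qquad u>0,\qquad u\in\D,
\end{equation}
with $N\ge3$, in the zero mass case $f''(0)=0$.

For constant $V$ it was solved by Berestycki and Lions \cite{BL}. Azzollini and Pomponio \cite{AP} treated nonconstant potentials under the hypotheses
\begin{itemize}
\item[({\bf V1})] $V\in C(\RN,\R)$;
\item[({\bf V2})] $0<C_1\le V\le C_2$;
\item[({\bf V3})] $V\ge V_\infty:=\limsup_{|x|\to\infty}V(x)$ and $V\not\equiv V_\infty$;
\item[({\bf f1})] $f\in C^2(\R,\R)$ is even;
\item[({\bf f2})] $f(t)\ge C_3\min(|t|^p,|t|^q)$;
\item[({\bf f3})] $|f'(t)|\le C_4\min(|t|^{p-1},|t|^{q-1})$;
\item[({\bf f4})] $\alpha f(t)\le f'(t)t<f''(t)t^2$ for $t\ne0$;
\end{itemize}
where $2<p<2^*=2N/(N-2)<q$, $\alpha>2$ and $C_3,C_4>0$. Denote by $c(V)$ the mountain pass level. They showed that \eqref{eq} has a ground state if $c(V)<c(V_\infty)$, and that ({\bf V3}) implies this inequality. Asymptotically periodic potentials were considered in \cite{ASM}.

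If $V\le V_\infty$ and $V\not\equiv V_\infty$, there is no ground state. The closest result we know in such a situation is due to Clapp and Maia \cite{CM}. They solve $-\Delta u+K(x)u=f'(u)$ when $K\le C(1+|x|)^{-\kappa}$ with $\kappa>\max\{2,N-2\}$, so that the potential is negligible with respect to the interaction $|x|^{2-N}$ of two bumps. They rely on the property
\begin{itemize}
\item[({\bf f5})] for $V\equiv1$, the solution of \eqref{eq} is unique up to translations.
\end{itemize}
It holds, for instance, for the model nonlinearity $f'(t)=t^{q-1}/(1+t^{q-p})$, $t>0$; see \cite{ET} and \cite[Proposition 2.1]{CM} for a general criterion.

We allow perturbations much larger than that interaction, replacing ({\bf V3}) by
\begin{itemize}
\item[({\bf V5})] $V(x)\to V_\infty$ and $V(x)\ge V_\infty-o\big(|x|^{-(N-2)/2}\big)$, as $|x|\to\infty$.
\end{itemize}

\begin{theorem}\label{th:main}
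Let $(${\bf f1-4}$)$, $(${\bf V1-2}$)$ and $(${\bf V5}$)$ hold. Unless $c(V)<c(V_\infty)$, assume also $(${\bf f5}$)$. Then \eqref{eq} has a solution.
\end{theorem}

Since ({\bf V3}) implies both ({\bf V5}) and $c(V)<c(V_\infty)$, this statement contains \cite[Theorem 1.1]{AP}. The new case is the one in which the strict inequality fails. Note that ({\bf V5}) imposes nothing on bounded sets.

As for multiplicity, \cite{AP} replaces $\Delta$ by $\varepsilon^2\Delta$ and, for small $\varepsilon$, bounds the number of solutions from below by the category of the set of maxima of $V$. Other multiplicity results for zero mass problems use a limiting parameter \cite{CMP,De} or symmetries \cite{CC}. We need neither if
\begin{itemize}
\item[({\bf V6})] $V(x)\to V_\infty$ and $V(x)\ge V_\infty-o\big(|x|^{-(N-2)/(N-1)}\big)$, as $|x|\to\infty$;
\item[({\bf V7})] there are $m\in(0,N-2)$ and a nonempty open cone $\mathcal C$ with vertex $0$ such that $V(x)\le V_\infty-|x|^{-m}$ for all large $x\in\mathcal C$.
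\end{itemize}

\begin{theorem}\label{th:mult}
Let $(${\bf f1-5}$)$, $(${\bf V1-2}$)$ and $(${\bf V6-7}$)$ hold. Then \eqref{eq} has infinitely many solutions, with pairwise distinct energies.
\end{theorem}

For example, assume ({\bf f1-5}), ({\bf V1-2}) and $V=V_\infty+(a+o(1))|x|^{-m}$ with $a\neq0$. Then \eqref{eq} is solvable for every $m>\frac{N-2}{N-1}$, and so for every $m\ge1$ in all dimensions. It has infinitely many solutions if moreover $a<0$ and $m<N-2$. Our hypotheses on $V$ are invariant under dilations, so under ({\bf f5}) both theorems apply to $-\varepsilon^2\Delta u=V(x)f'(u)$ for every $\varepsilon>0$.

The proofs also cover linear potentials. The next result lowers the exponent of \cite{CM} when $N\ge5$; in it $S$ is the best Sobolev constant.

\begin{theorem}\label{th:lin}
Let $(${\bf f1-5}$)$, $(${\bf V1-2}$)$ and $(${\bf V5}$)$ hold. Let $K\in L^{N/2}(\RN)$ satisfy $\|K^-\|_{N/2}<S$ and $K\le C(1+|x|)^{-\kappa}$ with $\kappa>\max\{2,(N-2)/2\}$. Then $-\Delta u+K(x)u=V(x)f'(u)$ has a positive solution in $\D$.
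\end{theorem}

\begin{theorem}\label{th:WY}
Let $N\ge2$ and $2<s<2^*$ $(2^*=\infty$ if $N=2)$. Let $K\in L^\infty(\RN)$ satisfy $\inf K>0$, $K(x)\to K_\infty$ and $K(x)\le K_\infty+o(|x|^{-1})$ as $|x|\to\infty$. Suppose that, for some $m$, $K(x)\ge K_\infty+|x|^{-m}$ for all large $x$ in a nonempty open cone. Then $-\Delta u+K(x)u=u^{s-1}$ has infinitely many positive solutions in $H^1(\RN)$.
\end{theorem}

Wei and Yan \cite{WY} conjectured this conclusion for $K=K_\infty+a|x|^{-m}+O(|x|^{-m-\sigma})$ with $a,\sigma>0$ and $m>1$ (see the statement in \cite{dPWY}), and proved it for radial $K$. Nonsymmetric potentials were treated in \cite{CPS} under a smallness condition, in \cite{dPWY,DS} in the plane, and in \cite{MP} when the angular oscillation of $K$ is exponentially small. A construction without symmetry for $N\ge3$ appeared recently in \cite{HLWW}. Unlike these works, we do not describe the shape of the solutions.

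\begin{remark}
We do not know whether $(${\bf f5}$)$ can be dropped, and we do not claim that the exponents in $(${\bf V5}$)$ and $(${\bf V6}$)$ are optimal.
\end{remark}

Several of our tools come from earlier work. The topological scheme behind Theorem \ref{th:main} is that of Bahri and Coron \cite{BC}, which Bahri and Lions \cite{BaL} applied to the positive mass case. The number of bumps serves as a large parameter in \cite{WY}. Local barycenters, local constraints and maxima of bumps appear in \cite{CPS,MP}. The parity argument for $2^\ell$ points is known from waist and equipartition theorems \cite{G,KHA}.

Section \ref{sec:ex} proves Theorem \ref{th:main}. Its main new ingredient is Lemma \ref{le:step}, an energy estimate which is uniform in the number of bumps. Section \ref{sec:mult} proves Theorem \ref{th:mult} by linking bumps placed on circles with bumps placed on binary trees. Section \ref{sec:lin} gives the changes needed for Theorems \ref{th:lin} and \ref{th:WY}.

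\section{An existence result}\label{sec:ex}

If $c(V)<c(V_\infty)$, Theorem \ref{th:main} follows from \cite[Theorem 2.8 and proof of Theorem 1.1]{AP}. So in this section and the next we assume ({\bf f1-5}), ({\bf V1-2}) and $V(x)\to V_\infty$. After a dilation, $V_\infty=1$.

We redefine $f(t)=0$ for $t\le0$, and put $g=f'$ and $H(t)=\frac12g(t)t-f(t)$. Then $f$ is convex and $g(t)/t$ is strictly increasing for $t>0$. For $t>0$, each of $f(t)$, $g(t)t$, $H(t)$ is comparable to $\min(t^p,t^q)\le t^{2^*}$. Let $\|u\|^2=\int|\n u|^2$ and
\[
I(u)=\frac12\|u\|^2-\int V f(u),\qquad I_\infty(u)=\frac12\|u\|^2-\int f(u).
\]
These functionals are $C^1$ on $\D$, and their nonzero critical points are positive by the maximum principle. We write $\Sp$ for the unit sphere of $\RN$, and $X^{(k)}$ for the space of unordered $k$-tuples $[x_i]$ of points of $X$, repetitions allowed.

By \cite{BL}, a dilation of a minimizer of $\|v\|$ on $\{\int f(v)=1\}$ is a positive, radially decreasing $C^2$ solution $w$ of $-\Delta w=g(w)$. By \cite[Theorem 1.1]{Ve}, $w\le C(1+|x|)^{2-N}$. Since $-r^{N-1}w'(r)$ increases, $|\n w|\ge c|x|^{1-N}$ for $|x|\ge1$. Set
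\[
w_y=w(\cdot-y),\qquad F=\int f(w),\qquad c_\infty=I_\infty(w)=\int H(w).
\]
By scaling, the minimality of $w$ reads
\begin{equation}\label{eq:sob}
\int f(v)\le F\,\big(\|v\|/\|w\|\big)^{2^*}\quad\hbox{for all }v\in\D.
\end{equation}
Differentiating at $v=w$ gives $\|w\|^2=2^*F$.

\subsection{The Palais--Smale sequences}

The following splitting lemma is of a well known type (see \cite{BaL,CM}).

\begin{lemma}\label{le:split}
Let $I(u_n)\to b$ and $I'(u_n)\to0$. Along a subsequence there are a critical point $u$ of $I$, an integer $k\ge0$ and points $y^1_n,\dots,y^k_n$, with $|y_n^i|\to\infty$ and $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, such that
\[
z_n:=u_n-u-\sum_{i=1}^kw_{y^i_n}\to0\ \hbox{ in }\D,\qquad b=I(u)+kc_\infty .
\]
\end{lemma}

\begin{proof}
By ({\bf f4}), $(u_n)$ is bounded, and its weak limit $u$ is critical. If $|y_n|\to\infty$, a nonzero weak limit of $u_n(\cdot+y_n)$ is critical for $I_\infty$, and so is a translate of $w$ by ({\bf f5}). We subtract such limits one at a time. Each subtraction lowers $\lim\|z_n\|^2$ by $\|w\|^2$, so after finitely many steps $\sup_y\int_{B_1(y)}z_n^2\to0$. For a bounded sequence in $\D$ this implies $\int\min(|z_n|^p,|z_n|^q)\to0$ \cite[Lemma 3.5]{CM}. For every $\delta>0$,
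\[
g(u_n)|z_n|\le\delta g(u_n)u_n+C_\delta\min(|z_n|^p,|z_n|^q).
\]
Hence $\|z_n\|^2=\langle u_n,z_n\rangle+o(1)=\int Vg(u_n)z_n+o(1)\to0$. The formula for $b$ follows.
\end{proof}

We deform the sublevels by the continuous map $Tu=u-\n I(u)$. By the convexity of $f$, $I(u+v)\le I(u)+I'(u)v+\frac12\|v\|^2$, and so
\begin{equation}\label{eq:T}
I(u-t\n I(u))\le I(u)-\tfrac t2\|\n I(u)\|^2,\qquad 0\le t\le1.
\end{equation}
Thus $T^n$ is homotopic to the identity through maps which do not increase $I$, and
\begin{equation}\label{eq:disp}
\|T^nu-u\|^2\le2n\big(I(u)-I(T^nu)\big).
\end{equation}
If there is no Palais--Smale sequence at any level in $[a,b]$, then by \eqref{eq:T} some $T^n$ maps $\{I\le b\}$ into $\{I<a\}$.

Let $U_k(\delta)$ be the open set of all $u$ such that
\[
\Big\|u-\sum_{i=1}^kw_{y_i}\Big\|<\delta\quad\hbox{for some $y_i$ with }|y_i|>1/\delta,\ \ |y_i-y_j|>1/\delta\ (i\ne j).
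\]
Let $\hat u(x)$ be the mean of $u$ on $B_1(x)$, and fix $L$ with $\hat w<\hat w(0)/4$ outside $B_L$. If $\delta$ is small (depending on $k$) and $u\in U_k(\delta)$, then $(\hat u-\hat w(0)/2)^+$ is positive at each $y_i$ and vanishes outside $\bigcup_iB_L(y_i)$. Let $x_i(u)$ be the barycenter of its restriction to $B_L(y_i)$. Then $|x_i(u)-y_i|\le L$. The unordered tuple $[x_i(u)]$ is independent of the choice of the $y_i$ and continuous in $u$. So we have a continuous map
\[
\pi:U_k(\delta)\to\Sp^{(k)},\qquad\pi(u)=\big[x_i(u)/|x_i(u)|\big].
\]

\subsection{The energy of many bumps}

Given $t_1,\dots,t_k\ge0$ and $y_1,\dots,y_k\in\RN$, we write
\begin{equation}\label{eq:u}
w_i=w_{y_i},\qquad u=\max_i t_iw_i,\qquad D=kc_\infty-I_\infty(u).
\end{equation}
Let $\Omega_i$ be the set where $i$ is the first index attaining the maximum. Recall that $t=1$ is the only maximum point of $t\mapsto I_\infty(tw)$ on $[0,\infty)$.

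\begin{lemma}\label{le:D}
There are $\tau\ge2$ and $c>0$, independent of $k$, such that for all $t_i\in[0,\tau]$ and all $y_i$:
\begin{enumerate}
\item $D\ge c\sum_i\Big(c_\infty-I_\infty(t_iw)+\int_{\Omega_i^c}\big(t_i^2|\n w_i|^2+H(w_i)\big)\Big)$;
\item if there are $n$ disjoint pairs $\{i,j\}$ with $|y_i-y_j|\le d$, then $D\ge cn(1+d)^{2-N}$;
\item if some $t_i=\tau$, then $D\ge4c_\infty$;
\item for fixed $k$, $D\to0$ implies $t_i\to1$, $|y_i-y_j|\to\infty$ for $i\ne j$, and $\|u-\sum w_i\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Kato's inequality gives $-\Delta u\le\sum_i1_{\Omega_i}t_ig(w_i)$, so $\|u\|^2\le\sum_i\int_{\Omega_i}t_i^2g(w_i)w_i$. Put $Q(t,a)=f(ta)-f(a)-\frac12(t^2-1)g(a)a$. Then $Q\ge0$, because $\partial_tQ$ has the sign of $t-1$, and we obtain
\begin{equation}\label{eq:A}
D\ge\sum_i\Big(\int_{\Omega_i^c}H(w_i)+\int_{\Omega_i}Q(t_i,w_i)\Big).
\end{equation}
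On $\Omega_j$ we have $Q(t_j,w_j)\ge f(u)-\frac{g(w(0))}{2w(0)}u^2$. If $t_i=\tau$, then $u\ge\tau\min_{\bar B_1}w$ on $B_1(y_i)$. Integrating over this ball proves 3 for a large $\tau$, which we now fix.

We also have the identity
\[
D=\sum_i\Big(c_\infty-I_\infty(t_iw)+\int_{\Omega_i^c}\Big(\frac{t_i^2}2|\n w_i|^2-f(t_iw_i)\Big)\Big).
\]
Since $f(t_iw_i)\le CH(w_i)$, adding a large multiple of \eqref{eq:A} gives 1.

Consider a pair as in 2. If $\min(t_i,t_j)<1/2$, it contributes at least a fixed positive amount to the sum in 1. Otherwise, since $\Omega_i^c\cup\Omega_j^c=\RN$, it contributes at least
\[
\frac14\int\min(|\n w_i|^2,|\n w_j|^2)\ge c\int_{|x|>2d+2}|x|^{2-2N}.
\]
This proves 2. Finally 4 follows from 1 and 2, because $\n(\sum t_iw_i-u)=\sum1_{\Omega_i^c}t_i\n w_i$.
\end{proof}

Set $\omega(r)=\sup_{|y|=r}\int(1-V)^+f(\tau w_y)$. If $|y_i|=r$ and $t_i\le\tau$ for all $i$, then
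\begin{equation}\label{eq:om}
I(u)\le kc_\infty-D+k\omega(r).
\end{equation}
Since $\int_{|x|>r/2}f(\tau w)=O(r^{-N})$, we have $\omega(r)=o(r^{-(N-2)/2})$ under ({\bf V5}), and $\omega(r)=o(r^{-(N-2)/(N-1)})$ under ({\bf V6}). The next lemma shows that one application of $T$ compensates the loss $k\omega(r)$, for all $k$ at once.

\begin{lemma}\label{le:step}
Assume $(${\bf V5}$)$. There is $r_0$ such that, for all $k\ge1$, $r\ge r_0$, $|y_i|=r$ and $t_i\in[0,\tau]$:
\begin{enumerate}
\item $I(Tu)\le(k+\frac12)c_\infty$;
\item $I(Tu)<(k-1)c_\infty$ if some $t_i=\tau$;
\item $I(Tu)<kc_\infty$ if $r=r_0$ and $k$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge1$. Call $i$ good if $t_i\ge1/2$ and $\Omega_i$ contains at least half of the measure of $B_1(y_i)$. By 1 of Lemma \ref{le:D}, at most $CD$ indices are not good.

Let $\chi=\min\{1,(2r/|x|)^{N-2}\}$. Then $\|\chi\|^2=Cr^{N-2}$, and $-\Delta\chi$ is a positive measure of mass $Cr^{N-2}$ on $\partial B_{2r}$. On this sphere $u\le Cr^{2-N}$, so $\langle u,\chi\rangle\le C$. Hence the number of good indices is at most
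\[
C\int Vg(u)\chi=C\big(\langle u,\chi\rangle-I'(u)\chi\big)\le C\big(1+r^{(N-2)/2}\|\n I(u)\|\big).
\]
Therefore, with $C$ independent of $k$ and $r$,
\begin{equation}\label{eq:k}
k\le C\big(1+D+r^{(N-2)/2}\|\n I(u)\|\big).
\end{equation}
We use this bound in the last term of \eqref{eq:om}. By \eqref{eq:T} and $\omega(r)r^{(N-2)/2}\to0$, there is $r_0$ such that for $r\ge r_0$
\[
I(Tu)\le\big(k+\tfrac12\big)c_\infty-\tfrac12D-\tfrac14\|\n I(u)\|^2.
\]
This gives 1, and also 2 by 3 of Lemma \ref{le:D}. For $r=r_0$, \eqref{eq:k} shows that $D+\|\n I(u)\|^2\to\infty$ uniformly as $k\to\infty$, which gives 3.
\end{proof}

\subsection{The topology of the sublevels}

Assume ({\bf V5}). Homology has coefficients in $\mathbb Z_2$. Put $W_k=\{I<(k+1)c_\infty\}$ for $k\ge-1$.

Let $X_k=(\bar B_\tau)^{(k)}$, with $X_0$ a point. Let $E_k\subset X_k$ consist of the $[z_i]$ such that some $|z_i|\in\{0,\tau\}$, or two of the $z_i$ lie on the same ray from $0$. The pair $(X_k,E_k)$ is compact and semialgebraic, hence triangulable, and $M_k=X_k\setminus E_k$ is a manifold of dimension $Nk$. Let $[X_k]\in H_{Nk}(X_k,E_k)$ be the fundamental class. For $r\ge r_0$ define
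\[
\gamma_k^r([z_i])=T\Big(\max_i|z_i|\,w_{rz_i/|z_i|}\Big),\qquad\gamma_0^r=0,
\]
where a term with $z_i=0$ is zero. This is continuous in $(r,[z_i])$. On $E_k$, either an amplitude equals $\tau$ or one of the bumps can be omitted. So, by Lemma \ref{le:step}, $\gamma^r_k$ maps $(X_k,E_k)$ into $(W_k,W_{k-1})$, and the class
\[
a_k=(\gamma_k^r)_*[X_k]\in H_{Nk}(W_k,W_{k-1})
\]
does not depend on $r\ge r_0$.

\begin{lemma}\label{le:top}
If \eqref{eq} has no solution, then $a_k\ne0$ for every $k\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:split}, Palais--Smale sequences exist only at the levels $kc_\infty$, $k\ge0$. In particular the mountain pass level, which is positive, is at least $c_\infty$. So $0$ cannot be joined to $W_{-1}$ inside $W_0$, that is, $a_0\ne0$.

Let $k\ge1$ and $a_{k-1}\ne0$. Let $Y$ be the closed submanifold of $M_k$ where one of the $z_i$ lies on the ray through $e_N$, and let $[Y]\in H_{N(k-1)+1}(X_k,E_k)$ be its class.

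\medskip\noindent{\sc Claim 1:} $(\gamma_k^r)_*[Y]\ne0$ in $H_*(W_k,W_{k-1})$.

Let $\beta$ be the sum of the top simplices of $X_{k-1}$. Its boundary lies in $\{\max|z_i|=\tau\}$, because the set where two $z_i$ coincide has codimension $N\ge2$. The class $[Y]$ is represented by the image of $\beta\times[0,\tau]$ under the map which adds the point $te_N$, $t\in[0,\tau]$. The face $t=0$ is sent by $\gamma_k^r$ to $\gamma^r_{k-1}(\beta)$. On the rest of the boundary some amplitude equals $\tau$, so that part is sent into $W_{k-2}$ by 2 of Lemma \ref{le:step}. Thus the connecting map of the triple $(W_k,W_{k-1},W_{k-2})$ takes $(\gamma_k^r)_*[Y]$ to $a_{k-1}\ne0$.

\medskip
Fix $\delta$ so small that $\pi$ is defined on $U=U_k(\delta)$ and $U\subset W_k$.

\medskip\noindent{\sc Claim 2:} if $b<(k+1)c_\infty$, then some $T^n$ maps $\{I\le b\}$ into $U\cup W_{k-1}$.

Otherwise there are $u_n$ with $I(u_n)\le b$, $I(T^nu_n)\ge kc_\infty$ and $T^nu_n\notin U$. By \eqref{eq:T}, $\|\n I(T^{j_n}u_n)\|^2\le2c_\infty/n$ for some $j_n<n$. This forces $I(T^{j_n}u_n)\to kc_\infty$. By \eqref{eq:T} again, $(T^{n-1}u_n)$ is then a Palais--Smale sequence at level $kc_\infty$, and $T^nu_n-T^{n-1}u_n\to0$. Lemma \ref{le:split} gives $T^nu_n\in U$ along a subsequence, a contradiction.

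\medskip\noindent{\sc Claim 3:} $a_k\neq0$.

Suppose $a_k=0$. Since chains have compact support, $(\gamma_k^{r_0})_*[X_k]$ vanishes in $H_*(\{I\le b\},W_{k-1})$ for some $b\in[(k+\frac12)c_\infty,(k+1)c_\infty)$. By 1 of Lemma \ref{le:step}, the same $b$ works for every $r\ge r_0$. Take $n$ from Claim 2, which is thus independent of $r$, and set $h=T^n\circ\gamma_k^r$. Then
\[
h_*[X_k]=0\quad\hbox{in }H_*(U\cup W_{k-1},W_{k-1})\cong H_*(U,U\cap W_{k-1}).
\]
The set $\Sigma=\{I\circ h\ge kc_\infty\}$ is compact in $M_k$. For $z\in\Sigma$, write $h(z)=T^{n+1}u$ with $u$ as in \eqref{eq:u}. Then
\[
kc_\infty\le I(T^{n+1}u)\le I(u)\le kc_\infty-D+k\omega(r).
\]
By \eqref{eq:disp} and 4 of Lemma \ref{le:D}, $\|h(z)-\sum w_i\|\to0$ and $|y_i-y_j|\to\infty$ uniformly on $\Sigma$ as $r\to\infty$. So for large $r$ the map $\pi\circ h$ is uniformly close on $\Sigma$ to $\pi_0([z_i])=[z_i/|z_i|]$. As $\Sp^{(k)}$ is a compact polyhedron, the two maps are homotopic on an open neighbourhood $O\subset M_k\cap h^{-1}(U)$ of $\Sigma$.

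As in \cite{BC}, let $\xi\in H^{N-1}(\Sp^{(k)})$ be the transfer of the generator of $H^{N-1}(\Sp)$ under the ramified covering $\Sp\times\Sp^{(k-1)}\to\Sp^{(k)}$. On tuples of distinct points, $\xi$ is Poincar\'e dual to the submanifold of tuples containing $e_N$. Hence $[Y]=\pi_0^*\xi\cap[X_k]$ in $H_*(O,O\setminus\Sigma)$. By excision $h_*$ factors through this group, and so
\[
h_*[Y]=h_*\big(h^*\pi^*\xi\cap[X_k]\big)=\pi^*\xi\cap h_*[X_k]=0.
\]
But $h$ is homotopic to $\gamma_k^r$ as a map into $(W_k,W_{k-1})$. This contradicts Claim~1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By 3 of Lemma \ref{le:step}, $\gamma_k^{r_0}(X_k)\subset W_{k-1}$ for large $k$, so $a_k=0$. By Lemma \ref{le:top}, \eqref{eq} has a solution.
\end{proof}

\section{A multiplicity result}\label{sec:mult}

We now assume the hypotheses of Theorem \ref{th:mult} and, after a rotation, that $e_N\in\mathcal C$. For large $k=2^\ell$ we shall find a Palais--Smale sequence at a level slightly above $kc_\infty$. Subsection \ref{sec:up} constructs a family of functions whose energy is at most $kc_\infty+o(1)$. Subsection \ref{sec:low} constructs a set on which $I>kc_\infty$. Subsection \ref{sec:proof} shows that they link.

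\subsection{Bumps on circles}\label{sec:up}

Let $P$ denote the projection onto the first $N-2$ coordinates. Its fibres in $\Sp$ are circles or points. Set
\[
A=\Big\{[(t_i,\theta_i)]\in\big([\tfrac12,2]\times\Sp\big)^{(k)}\;\Big|\;P\theta_1=\dots=P\theta_k\Big\}.
\]
Let $A_0\subset A$ be the subset where some $t_i\in\{\frac12,2\}$ or two of the $\theta_i$ coincide. Both sets are compact, and $A\setminus A_0$ is a manifold of dimension $2k+N-2$. For $z\in A$ put $u^r(z)=\max_it_iw_{r\theta_i}$.

\begin{lemma}\label{le:up}
There are $b_k\to0^+$ such that, for large $k=2^\ell$, we have $I(u^r(z))\le kc_\infty+b_k$ for all $r\ge k$ and $z\in A$. Moreover $I(u^r(z))<kc_\infty$ if in addition $z\in A_0$ or $r=k$.
\end{lemma}

\begin{proof}
The points $r\theta_i$ lie on a circle of length at most $2\pi r$. Group them into $k/2$ pairs of consecutive points. In at least $k/4$ pairs the distance is at most $8\pi r/k$. So 2 of Lemma \ref{le:D} gives $D\ge ck^{N-1}r^{2-N}$ for $r\ge k$. By ({\bf V6}), as $k\to\infty$ and uniformly in $r\ge k$,
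\[
k\omega(r)=o(1)\big(k^{N-1}r^{2-N}\big)^{1/(N-1)}\le o(1)D^{1/(N-1)}\le\tfrac12D+b_k
\]
for suitable $b_k\to0^+$. Then \eqref{eq:om} gives $I(u^r(z))\le kc_\infty+b_k-D/2$. If $r=k$, then $D\ge ck$. If $z\in A_0$, then by 1 and 2 of Lemma \ref{le:D}, $D$ is bounded below by a positive constant independent of $k$.
\end{proof}

\subsection{Bumps on trees}\label{sec:low}

Define families $\T_j$ of subsets of $\R^{N-1}$ by $\T_0=\{\{0\}\}$ and
\[
\T_{j+1}=\Big\{\big(e+\tfrac1{10}X\big)\cup\big(-e+\tfrac1{10}X'\big)\;\Big|\;|e|=1,\ X,X'\in\T_j\Big\}.
\]
An element of $\T_j$ consists of $2^j$ points of norm at most $10/9$, with barycenter $0$. An element of $\T_{j+1}$ determines its two clusters, and hence $(e,X,X')$ up to the exchange with $(-e,X',X)$. So $\T_j$ is a compact smooth submanifold, of dimension $(2^j-1)(N-2)$, of the space of unordered tuples of distinct points.

\begin{lemma}\label{le:tree}
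$\T_j$ meets the submanifold of tuples on which $P$ is constant in exactly one point, and the intersection is transversal.
\end{lemma}

\begin{proof}
We argue by induction. Let $P$ be constant on the element given by $(e,X,X')$. Averaging over the two clusters gives $Pe=0$, so $e=\pm e_{N-1}$. Also $P$ is constant on $X$ and on $X'$, so $X=X'$ is the unique such element of $\T_j$. Both signs of $e$ give the same set, and $P$ vanishes on it.

For a common tangent vector $(\dot e,\dot X,\dot X')$ the same averaging gives $P\dot e=0$. Since $\dot e\perp e_{N-1}$, we get $\dot e=0$, and then $\dot X=\dot X'=0$ by induction. The two dimensions are complementary, so the intersection is transversal.
\end{proof}

Fix a large $k=2^\ell$. We shrink $\T_\ell$ by a dilation and lift it to $\Sp$ by $x'\mapsto(x',\sqrt{1-|x'|^2})$. This gives a compact manifold $\T\subset\Sp^{(k)}$ of tuples of distinct points of $\mathcal C$. Choose an open neighbourhood $\T'$ of $\T$ and $\sigma\in(0,\frac14)$ so that the balls $B_{2\sigma|x_i|}(x_i)$ are disjoint and contained in $\mathcal C$ whenever $[x_i/|x_i|]\in\T'$.

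For $u$ in the open set $U'=\{u\in U_k(\delta)\mid\pi(u)\in\T'\}$, write $x_i=x_i(u)$ and
\[
B^i=B_{\sigma|x_i|}(x_i),\qquad\Xi(u)=\Big[\Big(\int_{B^i}f(u),\ \frac{x_i}{|x_i|}\Big)\Big].
\]
The map $\Xi$ is continuous, with values in the $Nk$-dimensional manifold of elements of $(\R\times\Sp)^{(k)}$ having distinct directions. In this manifold
\[
\mathcal Z=\{[(F,\theta_i)]\mid[\theta_i]\in\T\}
\]
is a compact submanifold of codimension $2k+N-2$. We set $Z=\Xi^{-1}(\mathcal Z)$. To estimate $I$ on $Z$ we need a local form of \eqref{eq:sob}.

\begin{lemma}\label{le:loc}
Let $0<\mu<N-2$ and $0<\lambda\le1$. There are $\eta,C>0$ with the following property. If $0<R<\rho$, $v\in\D$, $\int_{B_\rho}f(v)=F$ and $\|v\|_{L^{2^*}(B_\rho\setminus B_R)}\le\eta$, then
\[
\int_{B_\rho}|\n v|^2+\lambda\int_{B_\rho^c}|\n v|^2\ge\|w\|^2-C(R/\rho)^\mu.
\]
\end{lemma}

\begin{proof}
Let $a=1$ in $B_\rho$ and $a=\lambda$ outside. For $\nu\in(0,1)$ to be chosen, put
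\[
\psi=\big(1-(|x|/(\nu\rho))^\mu\big)^+,\qquad\zeta=1-\psi^2,\qquad G=\int a\zeta|\n v|^2.
\]
The radial derivative of $\zeta$ satisfies $0\le|x|\zeta'\le\mu\zeta$. In $B_{\nu\rho}$ we have $-\psi\Delta\psi=\frac{\mu+N-2}2\,\zeta'/|x|$. Integrating by parts,
\begin{equation}\label{eq:ims}
\|\psi v\|^2=\int a|\n v|^2-G+\frac{\mu+N-2}2\int\frac{\zeta'}{|x|}v^2.
\end{equation}
For $t\le\nu\rho$, the Cauchy--Schwarz inequality along rays gives
\[
\frac1t\int_{\partial B_t}v^2\le t^{N-2}\int_t^\infty\frac{dr}{a\,r^{N-1}}\int_{B_t^c}a|\n v|^2\le\frac{1+\nu^{N-2}/\lambda}{N-2}\int_{B_t^c}a|\n v|^2.
\]
Multiplying by $\zeta'(t)$ and integrating in $t$, we get
\begin{equation}\label{eq:hardy}
\int\frac{\zeta'}{|x|}v^2\le\frac{1+\nu^{N-2}/\lambda}{N-2}\,G.
\end{equation}
Since $\mu<N-2$, we can fix $\nu$ and $c>0$, depending only on $N,\mu,\lambda$, so that $\|\psi v\|^2\le\int a|\n v|^2-cG$.

Next, $|\n\zeta^{1/2}|^2\le\mu\zeta'/(4|x|)$, so \eqref{eq:hardy} and the Sobolev inequality give $\|\zeta^{1/2}v\|_{2^*}^2\le CG$. By convexity, and treating $B_R$ and $B_\rho\setminus B_R$ separately,
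\[
0\le F-\int f(\psi v)\le\int_{B_\rho}\zeta g(v)v\le C(R/\rho)^\mu+C\eta^{2^*-2}G.
\]
As $\int f(\psi v)\le F$, \eqref{eq:sob} implies $\|\psi v\|^2\ge\|w\|^2F^{-1}\int f(\psi v)$. Altogether
\[
\int a|\n v|^2\ge\|w\|^2-C(R/\rho)^\mu+(c-C\eta^{2^*-2})G,
\]
and it suffices to take $\eta$ small.
\end{proof}

\begin{lemma}\label{le:low}
If $\delta$ is small enough, then $I>kc_\infty$ on $Z$, and $Z\cap\{I\le kc_\infty+d\}$ is closed in $\D$ for some $d>0$.
\end{lemma}

\begin{proof}
Here the constants may depend on $k$. Let $u\in Z$, $E=\RN\setminus\bigcup B^i$ and $e=\int_E|\n u|^2$. Then $e\to0$ uniformly as $\delta\to0$. Since the doubled balls are disjoint, $u|_E$ has an extension $\bar u\in\D$ with $\|\bar u\|^2\le C_Ne$; by scaling, $C_N\ge1$ depends only on $N$. Hence, for small $\delta$,
\[
\int_EVf(u)\le Ce^{2^*/2}\le e/4.
\]
Let $v_i=u$ in $B^i$ and $v_i=\bar u$ elsewhere. Take $\lambda=1/(4kC_N)$, $\mu\in(m,N-2)$ and the corresponding $\eta$. Fix $R$ with $\|w\|_{L^{2^*}(B_{R-L}^c)}\le\eta/2$. For small $\delta$, Lemma \ref{le:loc} applies to $v_i(\cdot+x_i)$ with $\rho=\sigma|x_i|$. By ({\bf V7}), $\int_{B^i}Vf(u)\le F-c|x_i|^{-m}$. Since $c_\infty=\frac12\|w\|^2-F$, summing over $i$ gives, for small $\delta$,
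\begin{equation}\label{eq:low}
I(u)-kc_\infty\ge\frac e8+\sum_i\big(c|x_i|^{-m}-C|x_i|^{-\mu}\big)\ge\frac e8+\frac c2\sum_i|x_i|^{-m}>0.
\end{equation}

Now fix $\delta$, and consider a sequence in $Z$ along which $I(u)\to kc_\infty$. By \eqref{eq:low}, $|x_i|\to\infty$ and $\bar u\to0$. So $\int f(v_i)\to F$ and $\sum I_\infty(v_i)\to kc_\infty$. By \eqref{eq:sob} it follows that $\|v_i\|\to\|w\|$ for each $i$. Thus $v_i$ is a minimizing sequence for the nonnegative functional $F(\|v\|/\|w\|)^{2^*}-\int f(v)$. By Ekeland's principle and $\|w\|^2=2^*F$, it lies at distance $o(1)$ from a Palais--Smale sequence of $I_\infty$ at level $c_\infty$.

Lemma \ref{le:split}, with $V\equiv1$, gives $v_i-w_{y_i}\to0$ for suitable points $y_i$. Eventually $y_i\in B^i$, since $\int_{\RN\setminus B^i}|\n v_i|^2\to0$. Therefore $u=\sum v_i-(k-1)\bar u$ eventually belongs to $U_k(\delta/2)$.

So $Z\cap\{I\le kc_\infty+d\}\subset U_k(\delta/2)$ for some $d>0$. This set is closed, because $\overline{U_k(\delta/2)}\subset U_k(\delta)$ and $Z$ is relatively closed in $U_k(\delta)$.
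\end{proof}

\subsection{Proof of Theorem \ref{th:mult}}\label{sec:proof}

Fix $\delta$ and $d<b_k$ as in Lemma \ref{le:low}. Call a continuous map $h:A\to\{I\le kc_\infty+d\}$ admissible if $I\circ h\le kc_\infty$ on $A_0$. For such a map, $h^{-1}(Z)$ is a compact subset of the manifold $h^{-1}(U')\setminus A_0$, whose dimension is the codimension of $\mathcal Z$. So the intersection number $\iota(h)\in\mathbb Z_2$ of $\Xi\circ h$ with $\mathcal Z$ is defined. It is invariant under homotopies through admissible maps, and it vanishes if $h(A)\cap Z=\emptyset$.

\medskip\noindent{\sc Claim 1:} for large $r$, the map $u^r$ is admissible and $\iota(u^r)=1$.

Admissibility follows from \eqref{eq:om} and Lemma \ref{le:up}. The function $t\mapsto\int f(tw)$ has positive derivative. So, by Lemma \ref{le:tree}, the map
\[
\Xi_\infty([(t_i,\theta_i)])=\Big[\Big(\int f(t_iw),\theta_i\Big)\Big]
\]
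meets $\mathcal Z$ at exactly one point $z_*\in A$. This point is not in $A_0$, and the intersection is transversal. If $O$ is a small compact neighbourhood of $z_*$, then $u^r(O)\subset U'$ for large $r$, and $\Xi\circ u^r\to\Xi_\infty$ uniformly on $O$.

If $u^r(z)\in Z$, then $D<k\omega(r)$ by \eqref{eq:om} and Lemma \ref{le:low}. By 4 of Lemma \ref{le:D}, as $r\to\infty$ such points satisfy $t_i\to1$ and $\mathrm{dist}([\theta_i],\T)\to0$. Hence they converge to $z_*$. So for large $r$ all intersections occur in the interior of $O$, and $\iota(u^r)=1$.

\medskip\noindent{\sc Claim 2:} there is a Palais--Smale sequence at a level in $[kc_\infty+d,kc_\infty+b_k]$.

Otherwise some $T^n$ maps $\{I\le kc_\infty+b_k\}$ into $\{I<kc_\infty+d\}$. Take $r\ge k$ as in Claim 1. By \eqref{eq:T}, $u^r$ is homotopic to $T^n\circ u^r$ through admissible maps. By Lemma \ref{le:up}, the maps $T^n\circ u^{r'}$ with $k\le r'\le r$ are all admissible, and $T^n\circ u^k$ does not meet $Z$. So $\iota(u^r)=0$, against Claim 1.

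\medskip
By Claim 2 and Lemma \ref{le:split}, for every large $k=2^\ell$ there is a critical point $u_k$ with
\[
I(u_k)\in c_\infty\mathbb Z+(0,b_k].
\]
Since $b_k\to0$, we have $u_k\ne0$ for large $k$, and $I(u_k)$ takes infinitely many values. \qed

\section{Equations with a linear potential}\label{sec:lin}

In both proofs the quadratic part of $I$ becomes $\frac12\int(|\n u|^2+Ku^2)$. It defines an equivalent scalar product, and we take $\n I$ with respect to it. Then \eqref{eq:T} and \eqref{eq:disp} hold in the corresponding norm. Nonzero critical points are still positive, since $K^+$ is bounded.

\begin{proof}[Proof of Theorem \ref{th:lin}]
Multiplication by $K$ is compact from $\D$ to its dual, so Lemma \ref{le:split} remains true. Lemma \ref{le:D} does not involve $K$. Inequality \eqref{eq:om} holds if we add $\frac{\tau^2}2\sup_{|y|=r}\int K^+w_y^2$ to $\omega(r)$. We may assume $\kappa<N$. Integrating separately on $B_{r/2}(y)$ and on its complement, we find for $|y|=r\ge1$
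\[
\int K^+w_y^2\le Cr^{-\kappa}\int_{B_r}w^2+Cr^{4-N-\kappa}=o\big(r^{-(N-2)/2}\big),\qquad\int K^+w_y\le Cr^{2-\kappa}.
\]
So $\omega$ has the same decay as before. In the proof of Lemma \ref{le:step}, the right-hand side of \eqref{eq:k} acquires the term $C\int K^+u\chi\le Ckr^{2-\kappa}$, which the left-hand side absorbs for large $r$. The rest of Section \ref{sec:ex} is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:WY}]
By scaling, and increasing $m$, we may assume $K_\infty=1$. We work in $H^1(\RN)$ with $\|u\|^2=\int(|\n u|^2+u^2)$, $V\equiv1$ and $f(t)=(t^+)^s/s$. The positive solution $w$ of $-\Delta w+w=w^{s-1}$ is unique up to translations \cite{Kw} and decays exponentially. It is optimal for the embedding $H^1\subset L^s$, so \eqref{eq:sob} and $\|w\|^2=2^*F$ hold with $s$ in place of $2^*$. Lemma \ref{le:split} is classical in this setting \cite{BaL}. We check the other lemmas used in Section \ref{sec:mult}.

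\emph{Lemma \ref{le:D}.} Statement 1 has the same proof, with $|\n w_i|^2+w_i^2$ in place of $|\n w_i|^2$. A pair at distance at most $d$ contributes at least $\int\min(H(w_i),H(w_j))\ge c(d)>0$. So 2 holds in the form $D\ge c(d)n$, and 4 follows.

\emph{Lemma \ref{le:up}.} Now \eqref{eq:om} holds with $\omega(r)=\frac{\tau^2}2\sup_{|y|=r}\int(K-1)^+w_y^2=o(1/r)$. Choose $b_k\to0^+$ with $b_k\ge\sup_{r\ge k}k\omega(r)$. As before, $D\ge c$ on $A_0$ and $D\ge ck$ for $r=k$.

\emph{Lemma \ref{le:loc}.} Let $\mu\ge2$ be arbitrary. We claim that, for small $\eta$, large $R$ and $\rho\ge2R$, the conditions $\int_{B_\rho}f(v)=F$ and $\|v\|_{L^s(B_\rho\setminus B_R)}\le\eta$ imply
\[
J:=\int_{B_\rho}(|\n v|^2+v^2)\ge\|w\|^2-C(R/\rho)^\mu.
\]
We may suppose $J\le\|w\|^2$. Take $\nu=1$ and $G=\int_{B_\rho}\zeta(|\n v|^2+v^2)$. Then \eqref{eq:ims} holds with $J$ in place of $\int a|\n v|^2$. Since $\zeta'/|x|\le\mu\zeta/|x|^2$, its last term is at most $G/2+C(R/\rho)^\mu$ for large $R$. The Sobolev inequality on the annulus, whose constant is uniform, gives $\|\zeta^{1/2}v\|^2_{L^s(B_\rho\setminus B_R)}\le CG$. The proof now ends as before.

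\emph{Lemma \ref{le:low}.} Take $e=\int_E(|\n u|^2+u^2)$ and $\mu>\max\{2,m\}$. The extension $\bar u$ exists with $\|\bar u\|^2\le C_Ne$, because the radii exceed $1$. For small $\delta$, the set $E$ contributes at least $ce-Ce^{s/2}\ge ce/2$ to $I(u)$. Moreover $\int_{B^i}(K-1)u^2\ge c|x_i|^{-m}$. This gives \eqref{eq:low} with other positive constants, and the rest of the proof is the same.

Lemma \ref{le:tree} and Subsection \ref{sec:proof} apply unchanged. For $N=2$, the map $P$ is constant and $\T$ is a single point.
\end{proof}

\end{document}
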